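\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\Orb}{Orb}
\newcommand{\Zzz}{\mathbb{Z}}
\newcommand{\Qqq}{\mathbb{Q}}
\newcommand{\uuu}{\mathbf{u}}
\newcommand{\vvv}{\mathbf{v}}
\newcommand{\www}{\mathbf{w}}
\newcommand{\xxx}{\mathbf{x}}
\newcommand{\yyy}{\mathbf{y}}

\numberwithin{equation}{section}

\begin{document}

\title{Ribbons with the same Schur $Q$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A ribbon with $n$ cells is encoded by a word of length $n-1$ in two
non-commuting letters. In 2009 Barekat and van Willigenburg conjectured
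that two substitution operations on these words account for all
equalities between ribbon Schur $Q$-functions.
First, we introduce a third substitution and use it to disprove the
conjecture.
Second, we show that for $n \geq 10$ the conjecture holds for ribbons
with $n$ cells if and only if $n$ is a prime or twice a prime.
The proof attaches to each equality an edge coloring of the complete
graph having no three-colored triangle.
We also deduce that the ribbons with $n$ cells have
$2^{n-3} + O(2^{3n/4})$ distinct Schur $Q$-functions.
\end{abstract}

\section{Introduction}
\label{section_introduction}

A basic problem in the theory of symmetric functions is to decide when
two diagrams index the same function. For ribbon Schur functions it was
solved by Billera, Thomas and van Willigenburg~\cite{BTvW}. Every
equality arises by factoring a ribbon with respect to an operation
$\circ$ and rotating some of the factors. Extensions to skew diagrams
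were found in~\cite{RSvW}.

Ribbon Schur $Q$-functions satisfy more equalities, since they are also
invariant under transposition. Barekat and van
Willigenburg~\cite{BvW} introduced a second operation $\bullet$, the
composition of transpositions. They constructed a family of equalities
from $\circ$ and $\bullet$, and conjectured that there are no others;
see Conjecture~\ref{conjecture_BvW}. For related work on near-ribbons,
see~\cite{Gillespie_Salois}.

In this paper we decide this conjecture for every number of cells
$n \geq 10$. It is true when $n$ is a prime or twice a prime, and false
for all other $n$; see Theorem~\ref{theorem_main}.

Our notation is the one Chebikin and
Ehrenborg~\cite{Chebikin_Ehrenborg} use for descent polytopes. A
descent set is written as a word in two non-commuting variables $\xxx$
and $\yyy$. The ribbon Schur function of a word expands as a sum over
subsets of positions. The generating series of these functions
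specializes to Chebikin and Ehrenborg's series for words with
a given descent set. Our argument has two parts.

Substituting words for letters produces equalities. Besides $\circ$ and
$\bullet$ there is a third such substitution, the {\em twisted
composition} $\diamond$; see Theorem~\ref{theorem_twisted}. It yields
counterexamples whenever $n = k \cdot d$ with $k \geq 3$ and $d \geq 4$;
see Theorem~\ref{theorem_counterexample}.

The sum over subsets, read modulo $4$, rules out equalities. Two ribbons
with the same $Q$-function define a coloring of the cyclic group
$\Zzz_{n}$, and a theorem of Gallai forces this coloring to be periodic
or to have at most two colors. This shows that almost every ribbon is
determined by its $Q$-function up to rotation and transposition; see
Corollary~\ref{corollary_count}. A closer analysis gives all equalities
for $p$ and $2p$ cells, where $p$ is an odd prime; see
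Theorems~\ref{theorem_prime} and~\ref{theorem_twice_prime}.

The last section proposes a corrected form of the conjecture and lists
some further questions.

\section{Two expansions of the function $\rho(\vvv)$}
\label{section_expansions}

An $\xxx\yyy$-word $\vvv = \vvv_{1} \cdots \vvv_{n-1}$ is said to have
{\em size} $n$. Thus the empty word has size $1$. Let
$S(\vvv) = \{i : \vvv_{i} = \yyy\} \subseteq [n-1]$. For
$T \subseteq [n-1]$ let $\co(T)$ be the composition of $n$ whose proper
partial sums are the elements of $T$. The word $\vvv$ encodes the ribbon
with $n$ cells and row lengths $\co(S(\vvv))$.

Let $\vvv^{*}$ be the reverse of $\vvv$, let $\overline{\vvv}$ be the
{\em complement} obtained by exchanging $\xxx$ and $\yyy$, and let
$\vvv^{t} = \overline{\vvv}^{\,*}$. The words $\vvv^{*}$ and $\vvv^{t}$
encode the rotated and the transposed ribbon. Define the {\em orbit}
$$ \Orb(\vvv) = \{\vvv, \vvv^{*}, \overline{\vvv}, \vvv^{t}\} . $$

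Let $\Lambda = \Zzz[h_{1}, h_{2}, \ldots]$ be the ring of symmetric
functions and put $H(x) = \sum_{j \geq 1} h_{j} \cdot x^{j-1}$. The
ribbon Schur functions $r(\vvv)$ have the generating function
$$
  \sum_{\vvv} r(\vvv) \cdot \vvv
  = H(\xxx-\yyy) \cdot \bigl(1 - \yyy \cdot H(\xxx-\yyy)\bigr)^{-1} .
$$
Setting $h_{j} = \binom{m+j}{j}$ gives the series $B(m;\xxx,\yyy)$
of~\cite[Section~4]{Chebikin_Ehrenborg}. Extracting the coefficient of
$\vvv$ gives our first expansion,
\begin{equation}
  r(\vvv) = \sum_{T \subseteq S(\vvv)}
            (-1)^{|S(\vvv)| - |T|} \cdot h_{\co(T)} .
\label{equation_subsets}
\end{equation}
It follows that $r(\vvv^{*}) = r(\vvv)$ and that $F = r$ satisfies the
product rule
\begin{equation}
  F(\uuu) \cdot F(\vvv) = F(\uuu\xxx\vvv) + F(\uuu\yyy\vvv) .
\label{equation_product}
\end{equation}

Define the symmetric functions $q_{j}$ by
$\sum_{j \geq 0} q_{j} t^{j} = \prod_{i} (1 + x_{i} t)/(1 - x_{i} t)$,
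and let $\Gamma$ be the ring they generate. They satisfy
\begin{equation}
  q_{a}^{2} = 2 \cdot \sum_{j=1}^{a} (-1)^{j-1} \cdot q_{a-j} \cdot q_{a+j} .
\label{equation_square}
\end{equation}
The products $q_{\lambda}$, where $\lambda$ is a {\em strict} partition
(one with distinct parts), form a $\Zzz$-basis of $\Gamma$. Furthermore,
$q_{1}, q_{3}, q_{5}, \ldots$ are algebraically independent generators
of $\Gamma \otimes \Qqq$; see~\cite[Section~III.8]{Macdonald}.

Let $\theta : \Lambda \to \Gamma$ be the ring homomorphism with
$\theta(h_{j}) = q_{j}$. The {\em ribbon Schur $Q$-function} of $\vvv$ is
$$ \rho(\vvv) = \theta(r(\vvv)) . $$
The involution $\omega$ sends $r(\vvv)$ to $r(\vvv^{t})$;
see~\cite[Theorem~7.15.6]{Stanley}. Since $\theta$ also sends the
elementary symmetric function $e_{j}$ to $q_{j}$, we have
$\theta\omega = \theta$. Hence $\rho$ is constant on orbits, and it
satisfies~\eqref{equation_product}. The coefficient of
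$x_{1} \cdots x_{n}$ in $\rho(\vvv)$ is $2^{n}$ times the number of
permutations with descent set $S(\vvv)$, so it is positive.

\begin{lemma}
Let $F$ be a map from $\xxx\yyy$-words to a commutative ring which
satisfies~\eqref{equation_product}. Then $F(\vvv) = \varphi(r(\vvv))$,
where $\varphi$ is the ring homomorphism defined by
$\varphi(h_{j}) = F(\xxx^{j-1})$.
\label{lemma_universal}
\end{lemma}
\begin{proof}
Both sides satisfy~\eqref{equation_product} and they agree on the powers
of $\xxx$. The words $\uuu$, $\vvv$ and $\uuu\xxx\vvv$ each have fewer
$\yyy$'s than $\uuu\yyy\vvv$, so the lemma follows by induction.
\end{proof}

Extend $\rho$ linearly to polynomials in $\xxx$ and $\yyy$, and set
$\varepsilon(\xxx) = 1$ and $\varepsilon(\yyy) = -1$. Our second
expansion treats the two letters symmetrically.

\begin{lemma}
Let $\www_{1}, \ldots, \www_{k}$ be words and let
$\uuu_{1}, \ldots, \uuu_{k-1}$ be letters. For $0 \leq i < j \leq k$ put
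$Z(i,j) = \rho\bigl(\www_{i+1} (\xxx-\yyy) \www_{i+2} \cdots
(\xxx-\yyy) \www_{j}\bigr)$. Then
$$
  2^{k-1} \cdot \rho(\www_{1} \uuu_{1} \www_{2} \cdots \uuu_{k-1} \www_{k})
  = \sum_{T} \Bigl(\prod_{i \in [k-1] - T} \varepsilon(\uuu_{i})\Bigr)
    \cdot Z(0,t_{1}) \cdot Z(t_{1},t_{2}) \cdots Z(t_{m},k) ,
$$
where the sum is over all subsets $T = \{t_{1} < \cdots < t_{m}\}$ of
$[k-1]$.
\label{lemma_signs}
\end{lemma}
\begin{proof}
Write $2 \uuu_{i} = (\xxx+\yyy) + \varepsilon(\uuu_{i}) (\xxx-\yyy)$ and
expand. Let $T$ be the set of places where $\xxx+\yyy$ is chosen, and
apply~\eqref{equation_product} at each of them.
\end{proof}

When all the words $\www_{i}$ are empty, $Z(i,j)$ equals $z_{j-i}$, where
$z_{j} = \rho\bigl((\xxx-\yyy)^{j-1}\bigr)$. Taking complements shows that
$z_{j} = 0$ for even $j$. By the lemma, $2^{j-1} q_{j} - z_{j}$ is a
polynomial in $z_{1}, \ldots, z_{j-1}$. Hence
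$z_{1}, z_{3}, z_{5}, \ldots$ are also algebraically independent
generators of $\Gamma \otimes \Qqq$.

\section{The twisted composition}
\label{section_twisted}

For a word $\uuu = \uuu_{1} \cdots \uuu_{k-1}$ of size $k$ and a word
$\www$ of size $d$, define three words of size $k \cdot d$ by
\begin{eqnarray*}
\uuu \circ \www & = &
  \www \; \uuu_{1} \; \www \; \uuu_{2} \; \www \; \uuu_{3} \; \www \;
  \uuu_{4} \cdots , \\
\uuu \bullet \www & = &
  \www \; \uuu_{1} \; \www^{t} \; \uuu_{2} \; \www \; \uuu_{3} \;
  \www^{t} \; \uuu_{4} \cdots , \\
\uuu \diamond \www & = &
  \www \; \uuu_{1} \; \overline{\www} \; \overline{\uuu_{2}} \; \www \;
  \uuu_{3} \; \overline{\www} \; \overline{\uuu_{4}} \cdots .
\end{eqnarray*}
Each consists of $k$ blocks of length $d-1$ separated by single letters.
The first two operations come from~\cite{BTvW} and~\cite{BvW}. They are
associative, with the empty word as identity. We call the third the
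{\em twisted composition}.

The theorem of Billera, Thomas and van Willigenburg~\cite{BTvW} states
that $r(\vvv) = r(\vvv')$ if and only if
$\vvv = \uuu^{(1)} \circ \cdots \circ \uuu^{(k)}$ and $\vvv'$ is obtained
by reversing some of the factors. The conjectured analogue for $\rho$,
restated in the language of words, is as follows. Its ``if'' direction
is proved in~\cite{BvW}.

\begin{conjecture}[Barekat and van Willigenburg]
We have $\rho(\vvv) = \rho(\vvv')$ if and only if there is a
factorization
$$
  \vvv = \mathbf{a}^{(1)} \bullet \cdots \bullet \mathbf{a}^{(j)} \bullet
  \bigl(\uuu^{(1)} \circ \cdots \circ \uuu^{(k)}\bigr) \bullet
  \www^{(1)} \bullet \cdots \bullet \www^{(\ell)} ,
$$
where each $\mathbf{a}^{(i)}$ is a single letter, such that $\vvv'$ is
obtained by reversing some of the factors $\uuu^{(i)}$ and replacing each
of the other factors by a word in its orbit.
\label{conjecture_BvW}
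\end{conjecture}

Call a word {\em indecomposable} if it is neither $\uuu \circ \www$ nor
$\uuu \bullet \www$ for non-empty words $\uuu$ and $\www$. For an
indecomposable word $\vvv$ the conjecture predicts that
$\rho(\vvv') = \rho(\vvv)$ only when $\vvv' \in \Orb(\vvv)$. It is this
consequence that we disprove.

We first record how $\rho$ behaves under the two known operations. The
idea of describing a substitution by a ring homomorphism is
from~\cite{BTvW, RSvW}, and the equalities in part~(b) are due
to~\cite{BvW}.

\begin{proposition}
\begin{enumerate}
\item[(a)] If $\rho(\uuu \circ \xxx) = \rho(\uuu' \circ \xxx)$ then
$r(\uuu) = r(\uuu')$.
\item[(b)] For each word $\www$ there is an algebra endomorphism
$\varphi_{\www}$ of $\Gamma \otimes \Qqq$, depending only on
$\Orb(\www)$, such that
$\rho(\uuu \bullet \www) = \varphi_{\www}(\rho(\uuu))$ for all $\uuu$.
In particular, $\rho(\xxx \bullet \www) = \rho(\yyy \bullet \www) =
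\rho(\www)^{2}/2$.
\item[(c)] The map $\varphi_{\xxx}$ is injective.
\end{enumerate}
\label{proposition_known}
\end{proposition}
\begin{proof}
(a) By Lemma~\ref{lemma_universal} we have
$\rho(\uuu \circ \xxx) = \varphi(r(\uuu))$, where
$\varphi(h_{j}) = q_{2j}$. By~\eqref{equation_square},
$q_{2} = q_{1}^{2}/2$, and for $j \geq 2$ the difference
$q_{2j} - q_{1} q_{2j-1}$ is a polynomial in
$q_{1}, q_{3}, \ldots, q_{2j-3}$. So the $q_{2j}$ are algebraically
independent and $\varphi$ is injective.

(b) Apply Lemma~\ref{lemma_signs} with blocks alternately $\www$ and
$\www^{t}$. If $j-i$ is even, transposition sends the polynomial defining
$Z(i,j)$ to its negative, so $Z(i,j) = 0$. If $j-i$ is odd, transposition
exchanges the roles of $\www$ and $\www^{t}$, and complementation
replaces $\www$ by $\overline{\www}$, in both cases without a sign. Hence
$Z(i,j) = Z_{j-i}$ depends only on $j-i$ and $\Orb(\www)$. Define
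$\varphi_{\www}(z_{j}) = Z_{j}$ for odd $j$, and compare with the lemma
for empty blocks. The last claim follows from
$\rho(\xxx) = \rho(\yyy) = z_{1}^{2}/2$ and $Z_{1} = \rho(\www)$.

(c) For $\www = \xxx$ we have $Z_{1} = z_{1}^{2}/2$. For odd $j \geq 3$
the polynomial defining $Z_{j}$ begins and ends with the block $\xxx$.
Expanding the $j$ blocks as in Lemma~\ref{lemma_signs} shows that $Z_{j}$
is $\pm 2^{1-j} z_{1} z_{2j-1}$ plus a polynomial in
$z_{1}, \ldots, z_{2j-3}$. So $Z_{1}, Z_{3}, \ldots$ are algebraically
independent.
\end{proof}

The twisted composition carries every equality of ribbon Schur functions
to an equality of $Q$-functions.

\begin{theorem}
If $r(\uuu) = r(\uuu')$ then
$\rho(\uuu \diamond \www) = \rho(\uuu' \diamond \www)$ for every word
$\www$. In particular,
$\rho(\uuu \diamond \www) = \rho(\uuu^{*} \diamond \www)$.
\label{theorem_twisted}
\end{theorem}
\begin{proof}
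Put $F(\uuu) = \rho(\uuu \diamond \www)$. For a letter $\mathbf{a}$, the
word $(\uuu \mathbf{a} \vvv) \diamond \www$ equals
$$
  (\uuu \diamond \www) \; \mathbf{a} \; \overline{(\vvv \diamond \www)}
  \qquad \mbox{or} \qquad
  (\uuu \diamond \www) \; \overline{\mathbf{a}} \; (\vvv \diamond \www) ,
$$
according as the size of $\uuu$ is odd or even. Sum over the two choices
of $\mathbf{a}$. Since $\rho$ satisfies~\eqref{equation_product} and is
invariant under complementation, $F$ satisfies~\eqref{equation_product}.
Now apply Lemma~\ref{lemma_universal}.
\end{proof}

\begin{example}
{\rm
Take $\uuu = \xxx\yyy$. The theorem says that
$\www\xxx\overline{\www}\xxx\www$ and $\www\yyy\overline{\www}\yyy\www$
have the same $Q$-function. This can be checked directly:
\begin{eqnarray*}
\rho(\www\xxx\overline{\www}\xxx\www) & = &
  \rho(\www\xxx\overline{\www}) \cdot \rho(\www)
  - \rho(\www\xxx\overline{\www}\yyy\www) , \\
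\rho(\www\yyy\overline{\www}\yyy\www) & = &
  \rho(\www) \cdot \rho(\overline{\www}\yyy\www)
  - \rho(\www\xxx\overline{\www}\yyy\www) ,
\end{eqnarray*}
and $\overline{\www}\yyy\www$ is the complement of
$\www\xxx\overline{\www}$. For $\www = \xxx\xxx\yyy$ we obtain two
ribbons with $12$ cells, with row lengths
$$ (3,2,1,5,1) \qquad \mbox{and} \qquad (3,1,1,1,2,3,1) . $$
By the next theorem they form a counterexample to
Conjecture~\ref{conjecture_BvW}. As we recall it, \cite{BvW} reports a
computer check for up to $13$ cells. This example conflicts with such a
check, which is why we have verified it separately. All the other
counterexamples below have at least $15$ cells.
}
\end{example}

For a word $\vvv$ of size $n$ and $0 < i < n$, let $s_{i}$ be $1$ if
$\vvv_{i} = \yyy$ and $0$ otherwise. The {\em type} of position $i$ is
$$ \tau_{i} = s_{i} + s_{n-i} \bmod 2 . $$
This is a coarser form of the type used in~\cite{BTvW}. Observe that
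$\vvv^{*}$ differs from $\vvv$ exactly at the positions of type $1$, and
$\vvv^{t}$ exactly at those of type $0$.

\begin{theorem}
Let $k \geq 3$ and $d \geq 4$, and put $\uuu = \xxx^{k-2}\yyy$ and
$\www = \xxx^{d-2}\yyy$. Then the word $\vvv = \uuu \diamond \www$ is
indecomposable and $\uuu^{*} \diamond \www \notin \Orb(\vvv)$. Hence
Conjecture~\ref{conjecture_BvW} fails for words of size $n = k \cdot d$.
\label{theorem_counterexample}
\end{theorem}
\begin{proof}
Let $[P]$ be $1$ if $P$ holds and $0$ otherwise. Modulo $2$ we have
\begin{eqnarray*}
s_{jd+i} & \equiv & j + [i = d-1]
   \qquad \mbox{for $0 \leq j < k$ and $0 < i < d$,} \\
s_{jd} & \equiv & j - 1 + [j = k-1]
   \qquad \mbox{for $0 < j < k$.}
\end{eqnarray*}
Two facts follow.
\begin{enumerate}
\item[(i)] If $d \nmid i$, then $\tau_{i} = \tau_{1}$ if and only if
$i \equiv \pm 1 \bmod d$. In particular, $\tau_{1} \neq \tau_{2}$.
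\item[(ii)] We have $s_{jd-1} = s_{jd+1}$ for $0 < j < k$.
\end{enumerate}
The word $\uuu^{*} \diamond \www$ differs from $\vvv$ exactly at the
positions $d$ and $n-d$. By~(i), each of $\vvv^{*}$, $\vvv^{t}$ and
$\overline{\vvv}$ differs from $\vvv$ at position $1$ or $2$. Thus
$\uuu^{*} \diamond \www \notin \Orb(\vvv)$.

Suppose that $\vvv$ is $\uuu' \circ \www'$ or $\uuu' \bullet \www'$,
where $\www'$ has size $e$ and $1 < e < n$. For $e \nmid i$ the type
$\tau_{i}$ then depends only on $i$ modulo $e$. Indeed, it equals $1$ if
the operation is $\bullet$ and $n/e$ is even, and otherwise it is the
type of position $i \bmod e$ in $\www'$. So all positions
$i \equiv 1 \bmod e$ have type $\tau_{1}$. Their residues modulo $d$ fill
the class of $1$ modulo $g = \gcd(d,e)$. If $g < d$ then
$2 \leq 1+g \leq d-1$, and~(i) forces $1+g = d-1$. Hence either $d$
divides $e$, or $d = 4$ and $e \equiv 2 \bmod 4$.

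Assume that the operation is $\bullet$. Then $s_{i-1} \neq s_{i+1}$
whenever $0 < i < n$ and $e$ divides $i$. By~(ii), no such $i$ is
divisible by $d$. So $d = 4$ and $n = 2e$. But then all positions other
than $e$ have type $1$, contradicting $\tau_{1} \neq \tau_{2}$.

Assume that the operation is $\circ$. Then $s_{i+e} = s_{i}$ whenever
$e \nmid i$ and $i+e < n$. If $d = 4$ and $e \equiv 2 \bmod 4$, this is
impossible, since $s_{1} \neq s_{3}$ while $s_{e+1} = s_{e+3}$ by~(ii).
If $e = m \cdot d$, then $s_{e+1} = s_{1}$ shows that $m$ is even, and
hence so is $k$. The position $i = (k-1-m) \cdot d$ is positive and not
divisible by $e$. Since $s_{i} = 0$ and $s_{i+e} = 1$, we again have a
contradiction.
\end{proof}

\section{The coloring attached to an equality}
\label{section_coloring}

For a word $\vvv$ of size $n$ and a partition $\lambda$ of $n$, let
$c_{\lambda}$ be the number of subsets $T \subseteq S(\vvv)$ such that
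$\co(T)$ is a rearrangement of $\lambda$. We list the parts of $\lambda$
in any order. By~\eqref{equation_subsets} we have
$$
  R := (-1)^{|S(\vvv)|} \cdot \rho(\vvv)
     = \sum_{\lambda} (-1)^{\ell(\lambda)-1} \cdot c_{\lambda} \cdot q_{\lambda} ,
$$
where $\ell(\lambda)$ is the number of parts. For a strict partition
$\lambda$, let $R_{\lambda}$ be the coefficient of $q_{\lambda}$ when $R$
is written in the basis indexed by strict partitions. Let $N(\lambda)$ be
the set of partitions obtained from $\lambda$ by one of two moves:
replace an even part by its two halves, or replace two parts of the same
parity by two copies of their mean.

\begin{lemma}
For a strict partition $\lambda$ we have
$$
  R_{\lambda} \equiv (-1)^{\ell(\lambda)-1} \cdot c_{\lambda}
     + 2 \cdot \sum_{\mu \in N(\lambda)} c_{\mu} \pmod 4 .
$$
\label{lemma_mod_4}
\end{lemma}
\begin{proof}
Let $\mu$ be a partition with a repeated part $a$, and let $\nu$ be $\mu$
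with two copies of $a$ removed. By~\eqref{equation_square},
$$
  q_{\mu} \equiv 2 \cdot \sum_{j=1}^{a} q_{a-j} \cdot q_{a+j} \cdot q_{\nu}
  \pmod{4\Gamma} .
$$
In particular, $q_{\mu} \in 2\Gamma$ for every non-strict $\mu$, so the
terms on the right with a repeated part can be dropped. The remaining
terms are indexed by distinct strict partitions $\lambda$, each with
$\mu \in N(\lambda)$. Conversely, if $\lambda$ is strict and
$\mu \in N(\lambda)$, then $a$ is the only repeated part of $\mu$, and
$q_{\lambda}$ is one of these terms.
\end{proof}

Now let $\vvv$ and $\vvv'$ be words of size $n$ with
$\rho(\vvv) = \rho(\vvv')$, so that $R' = \pm R$. Here and below a prime
marks the data belonging to $\vvv'$. Put
$$ \xi_{i} = s_{i} + s'_{i} \bmod 2 , $$
and define the {\em color} of position $i$ to be
$\gamma(i) = (\tau_{i}, \xi_{i}) \in \Zzz_{2}^{2}$. We view the positions
as the non-zero elements of $\Zzz_{n}$. Also define
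$$ P(a,b) = s_{a} \cdot s_{n-b} + s_{b} \cdot s_{n-a} . $$

\begin{lemma}
We have $\tau'_{i} = \tau_{i}$ and $\gamma(n-i) = \gamma(i)$ for all $i$,
and
\begin{equation}
  P(a,b) - P'(a,b) \equiv \xi_{a} \tau_{b} + \xi_{b} \tau_{a} \pmod 2 .
\label{equation_P}
\end{equation}
For positive integers with $a+b+c = n$, the colors of $a$, $b$ and $c$
are not all different, and the sum $P(a,b) + P(b,c) + P(a,c)$ has the
same parity for $\vvv$ and $\vvv'$.
\label{lemma_triangle}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma_mod_4}, $c_{\lambda} \equiv c'_{\lambda} \bmod 2$ for
strict $\lambda$. For $i \neq n/2$ we have
$c_{(i,n-i)} = s_{i} + s_{n-i}$, and position $n/2$ always has type $0$.
Hence $\tau' = \tau$, which gives $\xi_{n-i} = \xi_{i}$.
Equation~\eqref{equation_P} follows from
$P(a,b) \equiv s_{a} \tau_{b} + s_{b} \tau_{a}$.

By~\eqref{equation_P}, the difference between the two values of
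$P(a,b) + P(b,c) + P(a,c)$ is, modulo $2$, the determinant with rows
$(1, \tau_{i}, \xi_{i})$ for $i = a,b,c$. A line in $\Zzz_{2}^{2}$ has
two points, so this determinant vanishes exactly when the three colors
are not all different. It vanishes trivially when two of $a,b,c$ are
equal. Otherwise it vanishes because the sum equals $c_{(a,b,c)}$.
\end{proof}

We use the following theorem of Gallai~\cite{Gallai}; see
also~\cite{Gyarfas_Simonyi}. If the edges of a complete graph are colored
so that no triangle has three colors, then the vertices can be
partitioned into at least two classes so that at most two colors occur
on the edges between different classes.

\begin{lemma}
Let the non-zero elements of a finite cyclic group $G$ be colored with at
least three colors. Assume that $a$ and $-a$ have the same color, and
that no three elements with sum $0$ have three different colors. Then
some color class generates a proper subgroup $K$, and the color is
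constant on every coset other than $K$. In particular, the order of $G$
is not a prime.
\label{lemma_Gallai}
\end{lemma}
\begin{proof}
Give the edge $\{i,j\}$ of the complete graph on $G$ the color of $i-j$.
By Gallai's theorem the edges of some color form a disconnected spanning
subgraph. The corresponding color class $C$ generates a proper subgroup
$K$. For $c \in C$ and $a \notin K$, neither $a$ nor $a+c$ lies in $C$.
The triple $c$, $a$, $-a-c$ shows that $a$ and $a+c$ have the same color.
\end{proof}

The lemma applies to $\gamma$. Indeed, if three positions have sum $0$ in
$\Zzz_{n}$, then either they or their negatives have integer sum $n$.

\begin{theorem}
Suppose that $\rho(\vvv) = \rho(\vvv')$ and $\vvv' \notin \Orb(\vvv)$.
Then either all positions have the same type, or some color class
generates a proper subgroup $K$ of $\Zzz_{n}$ and $\gamma$ is constant on
every coset other than $K$.
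\label{theorem_dichotomy}
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma_Gallai} we may assume that at most two colors occur.
If both types occur, then $\xi$ is a function of $\tau$, that is, $\xi$
is one of $0$, $\tau$, $1$ and $1+\tau$. Then $\vvv'$ is $\vvv$,
$\vvv^{*}$, $\overline{\vvv}$ or $\vvv^{t}$.
\end{proof}

\begin{corollary}
All but $O(2^{3n/4})$ of the words of size $n$ are determined up to orbit
by their $Q$-function. The ribbons with $n$ cells have
$2^{n-3} + O(2^{3n/4})$ distinct Schur $Q$-functions.
\label{corollary_count}
\end{corollary}
\begin{proof}
Each function $\tau$ comes from at most $2^{n/2}$ words. Let $K$ have
order $k > 1$ and index $d > 1$. Since $\tau_{i} = \tau_{n-i}$, at most
$2^{(k+d)/2}$ functions $\tau$ are constant on the cosets other than $K$.
We have $k+d = n/2+2$ for at most two subgroups, and $k+d \leq n/3+3$ for
the others. So Theorem~\ref{theorem_dichotomy} leaves $O(2^{n/4})$
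functions $\tau$, which proves the first claim. An orbit has four
elements unless $\tau$ is constant, and the second claim follows.
\end{proof}

\section{Ribbons with $p$ and $2p$ cells}
\label{section_primes}

We keep the notation of Section~\ref{section_coloring} and now use the
full strength of Lemma~\ref{lemma_mod_4}. It gives $R_{(n)} \equiv 1$ for
odd $n$ and $R_{(n)} \equiv 1 + 2 s_{n/2}$ for even $n$, modulo $4$.
Hence
\begin{equation}
  R' = R \quad \mbox{if $n$ is odd, or if $n$ is even and $\xi_{n/2} = 0$.}
\label{equation_sign}
\end{equation}

We need two formulas for words whose positions all have the same type
$\tau$. For $0 < g < n/2$ we have
$c_{(g,g,n-2g)} \equiv s_{g} s_{2g} + s_{g} s_{n-g} + s_{n-2g} s_{n-g}$
modulo $2$, also when $n = 3g$. Thus, modulo $2$,
\begin{equation}
  c_{(g,g,n-2g)} \equiv
  \left\{ \begin{array}{ll}
     s_{g} & \mbox{if $\tau = 0$,} \\
     1 + s_{g} + s_{2g} & \mbox{if $\tau = 1$.}
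  \end{array} \right.
\label{equation_isosceles}
\end{equation}
Next let $(a,b,c)$ be a strict partition of $n$, and put
$E_{1} = s_{a} + s_{b} + s_{c}$ and
$E_{2} = s_{a} s_{b} + s_{b} s_{c} + s_{a} s_{c}$. If $\tau = 0$ then
$c_{(a,b,c)} = 2 E_{2}$. Moreover, $c_{(a/2,a/2,b,c)}$ is even, because
reversal pairs off the compositions it counts. So
Lemma~\ref{lemma_mod_4} and~\eqref{equation_isosceles} give
\begin{equation}
  R_{(a,b,c)} \equiv 2 \cdot \Bigl(E_{2} + \sum_{m} s_{m}\Bigr) \pmod 4
  \qquad \mbox{if $\tau = 0$,}
\label{equation_palindrome}
\end{equation}
where $m$ runs over the integers among $(a+b)/2$, $(b+c)/2$ and
$(a+c)/2$.

\begin{lemma}
Suppose that $n$ is odd, that $\rho(\vvv) = \rho(\vvv')$, and that all
positions have the same type $\tau$. Define $o_{i} \in \Zzz_{2}$ by
$o_{i} = s_{i}$ if $\tau = 1$ and $o_{i} = s_{i} + i + 1$ if $\tau = 0$.
Then $o_{n-i} \neq o_{i}$ for all $i$. For any three positions with sum
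$0$ in $\Zzz_{n}$, we have $o_{a} = o_{b} = o_{c}$ if and only if
$o'_{a} = o'_{b} = o'_{c}$.
\label{lemma_tournament}
\end{lemma}
\begin{proof}
The first claim is immediate. By Lemma~\ref{lemma_mod_4}, for
$0 < g < n/2$,
$$
  R_{(2g,n-2g)} \equiv -(s_{2g} + s_{n-2g}) + 2 \cdot c_{(g,g,n-2g)} \pmod 4 .
$$
Combining this with~\eqref{equation_sign}
and~\eqref{equation_isosceles}, we obtain for either type that
\begin{equation}
  \xi_{2g} = \xi_{g} .
\label{equation_doubling}
\end{equation}
We may assume that $a+b+c = n$. If $a = b$ then
$\xi_{c} = \xi_{2a} = \xi_{a}$, and the claim is clear. So let $a,b,c$ be
distinct. Either none or two of them are even. Let $O$ be the sum modulo
$2$ of the first two elementary symmetric functions of
$o_{a}, o_{b}, o_{c}$. It is $0$ exactly when $o_{a} = o_{b} = o_{c}$, so
we must show that $O = O'$.

Let $\tau = 0$. The mean $m = (a+b)/2$ is an integer exactly when $c$ is
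odd, and then $\xi_{m} = \xi_{2m} = \xi_{c}$.
By~\eqref{equation_palindrome}, the quantity $E_{2} + \sum s_{i}$, where
the sum is over the odd parts $i$, has the same parity for $\vvv$ and
$\vvv'$. This quantity is congruent to $O$ if all the parts are odd, and
to $O+1$ otherwise.

Let $\tau = 1$. Then $c_{(a,b,c)} = 2 (E_{1} - E_{2}) \equiv 2 O \bmod 4$.
By~\eqref{equation_isosceles} and~\eqref{equation_doubling}, the terms of
Lemma~\ref{lemma_mod_4} that come from means agree for $\vvv$ and
$\vvv'$. If $a = 2g$ is even, group the orderings of $g,g,b,c$ by their
first two parts. Modulo $2$ this gives
\begin{eqnarray*}
c_{(g,g,b,c)}
 & \equiv &
   s_{g} s_{a} (s_{n-b} + s_{n-c}) + (s_{b} + s_{c}) s_{n-a} s_{n-g} \\
 & & + \; (s_{g} + s_{b}) s_{g+b} (s_{n-g} + s_{n-c})
        + (s_{g} + s_{c}) s_{g+c} (s_{n-g} + s_{n-b}) \\
 & \equiv &
   (s_{b} + s_{c}) (1 + s_{g} + s_{a}) + (s_{g} + s_{b}) (s_{g} + s_{c}) \\
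 & \equiv &
   O + s_{g} + s_{a} .
\end{eqnarray*}
Here we used $s_{n-i} \equiv s_{i} + 1$ and $g + c = n - (g+b)$. The
computation remains valid if $g$ equals $b$ or $c$, when each composition
is listed three times. By~\eqref{equation_doubling}, $s_{g} + s_{a}$ has
the same parity for both words. The number of even parts is even, so
$R_{(a,b,c)} - R'_{(a,b,c)} \equiv 2 (O - O') \bmod 4$, and $O = O'$.
\end{proof}

The lemma says that two circulant tournaments have the same directed
triangles. Pairs of tournaments with this property are described in
general in~\cite{BILT}. For prime order we argue directly, using the
Cauchy--Davenport theorem and its equality case due to
Vosper~\cite{Vosper}. Together they state that if
$A, B \subseteq \Zzz_{p}$ each have at least two elements and
$|A+B| \leq |A| + |B| - 1 \leq p-2$, then $A$ and $B$ are arithmetic
progressions with a common difference.

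\begin{theorem}
Let $p$ be an odd prime and let $\vvv$ and $\vvv'$ have size $p$. Then
$\rho(\vvv) = \rho(\vvv')$ if and only if $\vvv' \in \Orb(\vvv)$.
\label{theorem_prime}
\end{theorem}
\begin{proof}
Suppose that $\rho(\vvv) = \rho(\vvv')$ and $\vvv' \notin \Orb(\vvv)$.
Then $\xi$ is not constant. By Theorem~\ref{theorem_dichotomy} all
positions have the same type. Let
$$
  C = \{a : o_{a} = 0, \; \xi_{a} = 0\}
  \qquad \mbox{and} \qquad
  D = \{a : o_{a} = 0, \; \xi_{a} = 1\} .
$$
Both sets are non-empty and $|C| + |D| = (p-1)/2$, so $p \geq 5$. For
$a \in C$ and $b \in D$ we have $a + b \neq 0$, since
$\xi_{a} \neq \xi_{b}$. As $o_{a} = o_{b}$ and $o'_{a} \neq o'_{b}$,
Lemma~\ref{lemma_tournament} gives $o_{-a-b} = 1$. Hence
$a + b \in C \cup D$, and so
$$ (C \cup \{0\}) + (D \cup \{0\}) \subseteq C \cup D \cup \{0\} . $$
The right-hand side has $(p+1)/2 \leq p-2$ elements. By Vosper's theorem,
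$C \cup \{0\}$ and $D \cup \{0\}$ are progressions with a common
difference $g$. Then each of $C$ and $D$ contains $g$ or $-g$,
contradicting $\xi_{g} = \xi_{-g}$.
\end{proof}

For twice a prime we also need the theorem of Fine and
Wilf~\cite{Fine_Wilf}: a sequence of length at least $k + \ell - 1$ with
relatively prime periods $k$ and $\ell$ is constant.

\begin{theorem}
Let $p$ be an odd prime and let $\vvv$ and $\vvv'$ have size $n = 2p$.
Then $\rho(\vvv) = \rho(\vvv')$ if and only if $\vvv = \uuu \bullet \www$
and $\vvv' = \uuu' \bullet \www'$, where $\uuu' \in \Orb(\uuu)$ and
$\www' \in \Orb(\www)$. The word $\uuu$ may be empty.
\label{theorem_twice_prime}
\end{theorem}
\begin{proof}
The condition is sufficient by Proposition~\ref{proposition_known}(b).
Conversely, suppose that $\rho(\vvv) = \rho(\vvv')$ and
$\vvv' \notin \Orb(\vvv)$. The complement of $\uuu \bullet \www$ is
$\overline{\uuu} \bullet \overline{\www}$, so we are free to complement
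either word. We may therefore assume that $\xi_{p} = 0$. Then
$\gamma(p) = (0,0)$, and $R' = R$ by~\eqref{equation_sign}. For odd
$a \neq p$, Lemma~\ref{lemma_mod_4} gives
$$ R_{(a,n-a)} \equiv -(s_{a} + s_{n-a}) + 2 s_{p} \pmod 4 . $$
Hence no odd position has color $(0,1)$.

Apply Theorem~\ref{theorem_dichotomy}, and suppose first that
$K = \{0,p\}$. Then $p$ is the only position of color $(0,0)$. Every
other position has the color of an odd position different from $p$, so
it has type $1$. Thus $\vvv = \mathbf{a} \bullet \www$ and
$\vvv' = \mathbf{a} \bullet \www'$ for a letter $\mathbf{a}$. By
Proposition~\ref{proposition_known}(b), $\rho(\www) = \pm\rho(\www')$.
The sign is positive, as the coefficient of $x_{1} \cdots x_{p}$ shows.
Theorem~\ref{theorem_prime} now gives $\www' \in \Orb(\www)$.

Otherwise $K$ is the subgroup of even elements, or all positions have
type $0$. In both cases every odd position has color $(0,0)$. That is,
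$s'_{a} = s_{a} = s_{n-a}$ for odd $a$. We claim that the sequence
$$ D_{j} = s_{2j-1} + s_{2j+1} \bmod 2 , \qquad 1 \leq j \leq p-1 , $$
is constant. The even elements form a group of prime order, so by
Lemma~\ref{lemma_Gallai} at most two colors occur on the even positions.
If $(1,0)$ or $(1,1)$ were the only non-zero color, or if there were no
non-zero color, then $\vvv'$ would be $\vvv$ or $\vvv^{*}$. Two cases
remain.

\medskip
\noindent
{\em Case 1: the even positions have two different non-zero colors.}
Let $c = 2$ and let $e$ be an even position of the other color. Then
$\xi_{c} \tau_{e} + \xi_{e} \tau_{c} \equiv 1 \bmod 2$. Let $a$ and $b$
be positive odd integers with $a+b+c+e = n$, and put
\begin{align*}
  A & = s_{a} = s_{b+c+e} , & U & = s_{a+c} = s_{b+e} , \\
  B & = s_{b} = s_{a+c+e} , & V & = s_{a+e} = s_{b+c} .
\end{align*}
We show that $A+B+U+V$ is even. This is clear if $a = b$. Otherwise the
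partition $(a,b,c,e)$ is strict, and we sort its $24$ orderings by what
lies between $a$ and $b$.

If both $c$ and $e$ lie between them, all proper partial sums are odd.
The orderings with only $c$ between them contribute
$(AU + BV)(s_{e} + s_{n-e})$ to $c_{(a,b,c,e)}$, and the case of only $e$
is symmetric. All these contributions have the same parity for $\vvv$ and
$\vvv'$. With $m = a+b$, the orderings in which $a$ and $b$ are adjacent
contribute
$$ (A+B) \cdot \bigl(P(m,c) + P(m,e)\bigr) + (U+V) \cdot P(c,e) . $$
By Lemma~\ref{lemma_triangle}, both $P(c,e)$ and $P(m,c) + P(m,e)$ change
parity when $\vvv$ is replaced by $\vvv'$. Since $c_{(a,b,c,e)}$ does
not, $A+B+U+V$ is even.

This says precisely that $D$ has period $e/2$. The position $n-e$ has the
same color as $e$, so $D$ also has period $p - e/2$. These periods are
relatively prime and their sum is $p$. By the theorem of Fine and Wilf,
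$D$ is constant.

\medskip
\noindent
{\em Case 2: all positions have type $0$.}
Let $g$ be even with $0 < g < p$. Lemma~\ref{lemma_mod_4}
and~\eqref{equation_isosceles} give
$$ R_{(2g,n-2g)} \equiv 2 \cdot (s_{2g} + s_{g} + s_{p-g} + s_{p}) \pmod 4 . $$
Since $p-g$ and $p$ are odd, we obtain $\xi_{2g} = \xi_{g}$. Next let
$a+b = 2g$ with $a$ and $b$ positive and odd. They are distinct, since
$g$ is even. Applying~\eqref{equation_palindrome} to the partition
$(a,b,n-2g)$ gives
$$ \xi_{2g} \cdot (s_{a} + s_{b}) + \xi_{g} \equiv 0 \pmod 2 . $$
Therefore, if $\xi_{g} = 1$, then $s_{a} \neq s_{2g-a} = s_{a + 2(p-g)}$
for all odd $a < 2g$. So $D$ has period $p-g$.

Since $\vvv' \neq \vvv$, there is an even $g < p$ with $\xi_{g} = 1$.
Choose the largest one. As $\xi_{2g} = 1$, we must have $2g > p$. Then
$n - 2g < p$ and $\xi_{n-2g} = 1$, so $D$ has the two periods $p-g$ and
$2g-p$. They are relatively prime and their sum is $g < p$. Again $D$ is
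constant, and the claim is proved.

\medskip
After complementing both words if necessary, they begin with $\xxx$. If
$D$ is identically $0$, then $\vvv = \uuu \circ \xxx$ and
$\vvv' = \uuu' \circ \xxx$, where $\uuu$ and $\uuu'$ have size $p$. By
Proposition~\ref{proposition_known}(a), $r(\uuu) = r(\uuu')$. Since $p$
is prime, the theorem of~\cite{BTvW} gives
$\uuu' \in \{\uuu, \uuu^{*}\}$. Hence $\vvv' \in \{\vvv, \vvv^{*}\}$,
contrary to our assumption. So $D$ is identically $1$, that is,
$\vvv = \uuu \bullet \xxx$ and $\vvv' = \uuu' \bullet \xxx$. By
Proposition~\ref{proposition_known}(b) and~(c), $\rho(\uuu) = \rho(\uuu')$.
Theorem~\ref{theorem_prime} now gives $\uuu' \in \Orb(\uuu)$.
\end{proof}

We can now state the main result.

\begin{theorem}
Let $n \geq 10$. Conjecture~\ref{conjecture_BvW} holds for the ribbons
with $n$ cells if and only if $n$ is a prime or twice a prime.
\label{theorem_main}
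\end{theorem}
\begin{proof}
The equalities in Theorems~\ref{theorem_prime}
and~\ref{theorem_twice_prime} have the conjectured form, with $j = k = 0$
and $\ell \leq 2$. Every other $n \geq 10$ can be written as $k \cdot d$
with $k \geq 3$ and $d \geq 4$. For odd $n$, take $k$ to be the least
prime factor. For even $n$, write $n/2 = a \cdot b$ with
$a \geq b \geq 2$, and take $k = a$ and $d = 2b$. Now apply
Theorem~\ref{theorem_counterexample}.
\end{proof}

\section{Concluding remarks}

For the sizes where the conjecture fails, we have not determined all the
equalities, and we have not examined the sizes $8$ and $9$. The results
of Section~\ref{section_twisted} supply four moves that preserve $\rho$:
\begin{enumerate}
\item replace a word by a word in its orbit;
\item in $\uuu \circ \www$ or $\uuu \diamond \www$, replace $\uuu$ by a
word with the same Schur function;
\item in $\uuu \bullet \www$, replace $\uuu$ by a word with the same
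$Q$-function, and $\www$ by a word in its orbit;
\item in $\xxx \bullet \www$, replace $\www$ by a word with the same
$Q$-function.
\end{enumerate}
Do these moves generate all equalities? Theorem~\ref{theorem_dichotomy}
is a first step. It shows that the types are periodic away from a
subgroup, and the remaining task is to prove a similar statement for the
letters.

The operations $\circ$ and $\bullet$ extend to the case where the second
argument is a skew diagram; see~\cite{RSvW, BvW}. The twisted composition
alternates a ribbon with its rotated transpose. Which equalities of skew
Schur $Q$-functions does its analogue for skew diagrams produce?

The volume of the descent polytope of $\vvv$ is the number of
permutations with descent set $S(\vvv)$ divided by $n!$. Hence it is
determined by $\rho(\vvv)$, and Theorem~\ref{theorem_twisted} shows that
the descent polytopes of $\uuu \diamond \www$ and
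$\uuu^{*} \diamond \www$ have the same volume. Is there a direct
bijection between the two sets of permutations?

Finally, we do not claim that the error term in
Corollary~\ref{corollary_count} is sharp. What is the true exponential
growth rate of the number of ribbons that are not determined, up to
rotation and transposition, by their $Q$-function?

\begin{thebibliography}{99}

\bibitem{BvW}
{\sc F.\ Barekat and S.\ van Willigenburg,}
Composition of transpositions and equality of ribbon Schur $Q$-functions,
{\it Electron.\ J.\ Combin.} {\bf 16} (2009), \#R110.

\bibitem{BTvW}
{\sc L.\ J.\ Billera, H.\ Thomas and S.\ van Willigenburg,}
Decomposable compositions, symmetric quasisymmetric functions and
equality of ribbon Schur functions,
{\it Adv.\ Math.} {\bf 204} (2006), 204--240.

\bibitem{BILT}
{\sc A.\ Boussa\"{\i}ri, P.\ Ille, G.\ Lopez and S.\ Thomass\'e,}
The $C_{3}$-structure of the tournaments,
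{\it Discrete Math.} {\bf 277} (2004), 29--43.

\bibitem{Chebikin_Ehrenborg}
{\sc D.\ Chebikin and R.\ Ehrenborg,}
The $f$-vector of the descent polytope,
{\it Discrete Comput.\ Geom.} {\bf 45} (2011), 410--424.

\bibitem{Fine_Wilf}
{\sc N.\ J.\ Fine and H.\ S.\ Wilf,}
Uniqueness theorems for periodic functions,
{\it Proc.\ Amer.\ Math.\ Soc.} {\bf 16} (1965), 109--114.

\bibitem{Gallai}
{\sc T.\ Gallai,}
Transitiv orientierbare Graphen,
{\it Acta Math.\ Acad.\ Sci.\ Hungar.} {\bf 18} (1967), 25--66.

\bibitem{Gillespie_Salois}
{\sc M.\ Gillespie and K.\ Salois,}
Inequality of a class of near-ribbon skew Schur $Q$ functions,
preprint 2021.

\bibitem{Gyarfas_Simonyi}
{\sc A.\ Gy\'arf\'as and G.\ Simonyi,}
Edge colorings of complete graphs without tricolored triangles,
{\it J.\ Graph Theory} {\bf 46} (2004), 211--216.

\bibitem{Macdonald}
{\sc I.\ G.\ Macdonald,}
``Symmetric Functions and Hall Polynomials,'' second edition,
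Oxford University Press, 1995.

\bibitem{RSvW}
{\sc V.\ Reiner, K.\ M.\ Shaw and S.\ van Willigenburg,}
Coincidences among skew Schur functions,
{\it Adv.\ Math.} {\bf 216} (2007), 118--152.

\bibitem{Stanley}
{\sc R.\ P.\ Stanley,}
``Enumerative Combinatorics, Vol.\ II,''
Cambridge University Press, 1999.

\bibitem{Vosper}
{\sc A.\ G.\ Vosper,}
The critical pairs of subsets of a group of prime order,
{\it J.\ London Math.\ Soc.} {\bf 31} (1956), 200--205.

\end{thebibliography}

\end{document}
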